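\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\rx}{\mathfrak{r}}
\newcommand{\lx}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Item}[1]{\par\noindent\textbf{Item #1.}}

\title{Supercharacter theory for groups of invertible elements of finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
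We extend A.N.~Panov's supercharacter theory from reduced algebras to arbitrary finite rings. The supercharacters are parametrized by regular orbits and irreducible characters of general linear groups, and they obey a formula of Kirillov type. For the parabolic subgroups of $\GL(n,\Fq)$ with arbitrary blocks, we classify the superclasses and supercharacters and prove Panov's three conjectures.
\end{abstract}

\section{Introduction}

The irreducible characters of the unitriangular group, and of most parabolic subgroups of $\GL(n,\Fq)$, have no known classification. P.~Diaconis and I.M.~Isaacs \cite{DI} introduced supercharacter theories as a workable substitute. Generalizing the basic characters of C.A.M.~Andr\'e \cite{An}, they built such a theory for every algebra group $1+J$ from the two-sided orbits of $1+J$ on $J$. It was carried over to finite radical rings in \cite{AN}.

A.N.~Panov \cite{P1} continued this theory to the group of invertible elements of a finite dimensional $\Fq$-algebra $A$ with radical $J$, under the assumption that $A$ is reduced, that is, $A/J$ is commutative. In \cite{P2} he treated the groups of triangular type, which are again extensions of $1+J$ by an abelian group of order prime to $q$. The first non-reduced examples are the parabolic subgroups of $\GL(n,\Fq)$. For them he stated three conjectures \cite[Conjectures 3.3, 3.5, 3.7]{P3} and proved these when all blocks have size at most two. The later paper \cite{P4} gives three other theories for semidirect products $L\ltimes(1+J)$. As is noted there, they are incomparable with the theory discussed above. The classification problem for the last of the three was left open and reduced to the first conjecture \cite[Conjecture 5.2]{P4}.

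In this paper we remove all assumptions on $A$. It may be any finite ring, for instance $M_n(\mathbb{Z}/p^r)$; neither a ground field nor a complement to the radical is needed. We parametrize the superclasses (Theorem \ref{classes}) and the supercharacters, and give a formula for the values (Theorem \ref{main}). The only irreducible characters that enter are those of general linear groups over finite fields, which are known \cite{Gr}. A less explicit version holds for every nilpotent ideal $J$ and every group of invertible elements containing $1+J$ (Theorem \ref{general}); this covers all the semidirect products of \cite{P4}. For parabolic subgroups we obtain a combinatorial classification (Theorem \ref{parabolic}) and prove the three conjectures for all block sizes (Theorems \ref{rooks} and \ref{third}). The third one needs a caveat: the conjectured characters are the right ones, but their conjectured list can have repetitions (Example \ref{repeat}). We determine these exactly. We do not reduce the values for parabolic subgroups to a product formula, as is done in \cite{P1} for the triangular group.

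The group action that defines the superclasses, and the idea of splitting off a regular part by an idempotent, come from \cite{P1}. Formulas of Kirillov type for the earlier cases are in \cite{DI,P2}. The main new tool is a canonical subring attached to each additive character of $A$ (Proposition \ref{fine}). Its construction is modelled on polarizations in the orbit method and on the classical treatment of the affine group \cite{Ze}. A related iteration for algebra groups is due to E.~Marberg \cite{Ma}. The normal form in Section 5 is of the kind familiar from string modules \cite{BR}, and a block-by-block reduction already appears in \cite[Proposition 4.2]{P3}.

We use the following form of the definition from \cite{DI}.

\begin{defn}
A \emph{supercharacter theory} of a finite group $G$ consists of a set of pairwise disjoint characters (\emph{supercharacters}) and a partition of $G$ (into \emph{superclasses}) such that:

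S1) there are as many supercharacters as superclasses;

S2) every supercharacter is constant on every superclass;

S3) $\{1\}$ is a superclass.
\end{defn}

The superclasses determine the supercharacters up to constant factors \cite[Lemma 2.1, Theorem 2.2]{DI}.

\section{Group of invertible elements of a finite ring}

Let $A$ be a finite ring with unit and $A^\times$ its group of invertible elements. Let $J$ be a nilpotent two-sided ideal, $N=1+J$, and let $G$ be a group with $N\subset G\subset A^\times$. We speak of the \emph{full case} if $J$ is the radical of $A$ and $G=A^\times$. The sign $\equiv$ means congruence modulo $J$. Subrings need not contain $1$.

Put $\hA=\mathrm{Hom}(A,\mathbb{R}/\mathbb{Z})$ and $\eps^c=\exp(2\pi ic)$. The functions $\eps^{\mu}$, $\mu\in\hA$, form an orthogonal basis of the functions on $A$. The annihilator in $\hA$ of a subgroup $Y\subset A$ is denoted by $Y^\perp$. We make $\hA$ a bimodule by $(a\mu)(x)=\mu(xa)$ and $(\mu a)(x)=\mu(ax)$. The group
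$$\tG=\{(a,b)\in G\times G:\ a\equiv b\}$$
acts on $A$ and on $\hA$: for $\tau=(a,b)$,
$$\tau x=axb^{-1},\qquad (\tau\mu)(x)=\mu(a^{-1}xb).$$
Elements of one orbit are called \emph{equivalent}. In both $A$ and $\hA$, the orbit of $v$ is $\{avb^{-1}: (a,b)\in\tG\}$.

The rest of this section concerns the full case. The ring $S=A/J$ is a product of matrix rings over finite fields. We use the following standard facts on finite rings \cite{Lam}. Idempotents and units lift from $S$ to $A$. Congruent idempotents are conjugate under $N$. Idempotents $e,f$ with $eA\cong fA$ are conjugate under $G$. Some positive power of each element is an idempotent.

Let $X$ be one of the bimodules $A$, $\hA$. For an idempotent $e$ put
$$e'=1-e,\qquad X_e=eXe,\qquad J_e=eJe,\qquad S_e=A_e/J_e .$$
Then $J_e$ is the radical of $A_e$, the group $\hA_e$ is dual to $A_e$, and $S_e^\times$ is a product of general linear groups. We regard the dual group $\widehat{S}_e$ as $\hA_e\cap J^\perp$. Let $\tG_e$ be the group $\tG$ of the ring $A_e$.

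An \emph{object} is a pair $(e,v)$ with $v\in X_e$. A \emph{morphism} $(e,v)\to(f,w)$ is a pair of elements $a,b\in fAe$ with $a\equiv b$ and $av=wb$. Thus $(e,v)\cong(e,w)$ exactly when $v$ and $w$ lie in one $\tG_e$-orbit. If $v$ commutes with an idempotent $f\in A_e$, then $(e,v)$ is the direct sum of $(f,fv)$ and $(e-f,(e-f)v)$. Up to isomorphism, every idempotent endomorphism $(f,f_1)$ of $(e,v)$ arises in this way. Indeed, $f_1=n^{-1}fn$ for some $n\in e+J_e$, and then $f$ commutes with $vn^{-1}$.

If we allow idempotent matrices over $A$ in place of $e$, we get an additive category with finite groups of morphisms in which idempotents split. In such a category the Krull--Schmidt theorem holds \cite[\S4]{Kr}: each object is a direct sum of indecomposable ones, and these are unique up to order and isomorphism.

\begin{defn}
An element $x\in A_e$ is \emph{split} if $x\in xAx$. An element $\mu\in\hA_e$ is \emph{split} if $\mu(J)=0$. An element $v\in X_e$, and also its $\tG_e$-orbit, is \emph{regular} if $(e,v)$ has no direct summand $(f,w)$ with $f\ne0$ and $w$ split.
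\end{defn}

The property of being split passes to isomorphic objects, direct sums and direct summands. For $e=0$ there is one orbit, and it is regular.

\begin{lemma}\label{split}
The split $\tG_e$-orbits in $A_e$ correspond bijectively, by reduction modulo $J$, to the orbits of $S_e^\times$ acting on $S_e$ by conjugation. The split $\tG_e$-orbits in $\hA_e$ are the orbits of $S_e^\times$ on $\widehat S_e$.
\end{lemma}

\begin{proof}
The second statement is clear. For the first we may take $e=1$. Each element of $S$ is the product of a unit and an idempotent, so it has a split lift. It remains to show that congruent split elements $x=xyx$ and $x_1=x_1y_1x_1$ are equivalent.

The idempotents $r=yx$ and $r_1=y_1x_1$ generate the left ideals $Ax$ and $Ax_1$. Hence $rr_1\equiv r$ and $r_1r\equiv r_1$. It follows that $n=1-r+rr_1$ lies in $N$ and that $r_1rr_1$ is invertible in $A_{r_1}$. Therefore $Axn=Arr_1=Ar_1$. Replacing $x$ by $xn$ and $y$ by $n^{-1}y$, we may assume $Ax=Ax_1$. Then $x_1=x_1yx=(1+(x_1-x)y)x\in Nx$.
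\end{proof}

Fix a set $\mathcal{E}$ of representatives of the conjugacy classes of idempotents of $A$.

\begin{prop}\label{KS}
Each element of $X$ is equivalent to a sum $v_1+v_2$, where $e\in\mathcal{E}$, the element $v_1\in X_e$ is regular and $v_2\in X_{e'}$ is split. Two such sums are equivalent if and only if they have the same $e$, the same $\tG_e$-orbit of $v_1$ and the same $\tG_{e'}$-orbit of $v_2$.
\end{prop}

\begin{proof}
Group the indecomposable summands into non-split and split ones and apply the Krull--Schmidt theorem.
\end{proof}

\section{Superclasses}

For arbitrary $J$ and $G$, following \cite{P1}, we put
$$R_\tau(g)=1+a(g-1)b^{-1},\qquad \tau=(a,b)\in\tG,\quad g\in G.$$
Since $R_\tau(g)\equiv aga^{-1}$ and $G$ is a union of cosets of $J$, this is an action of $\tG$ on $G$. Its orbits are called \emph{superclasses}. The set $\{1\}$ is one of them. For a reduced algebra in the full case, they are the superclasses of \cite{P1}.

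Let $\mathfrak{B}$ be the set of triples $\beta=(e,\omega,c)$, where $e\in\mathcal{E}$, $\omega$ is a regular $\tG_e$-orbit in $A_e$, and $c$ is a conjugacy class of $S_{e'}^\times$. Denote by $K_\beta$ the superclass of $1+x_1+x_2$, where $x_1\in\omega$ and $x_2\in A_{e'}$ is a split element such that $e'+x_2$ reduces to an element of $c$.

\begin{theorem}\label{classes}
In the full case, $\beta\mapsto K_\beta$ is a bijection of $\mathfrak{B}$ onto the set of superclasses.
\end{theorem}

\begin{proof}
Let $x_1\in A_e$ be regular, and let $f$ be a power of $x_1$ that is idempotent. Then $fx_1$ is invertible in $A_f$, so $(f,fx_1)$ is a split summand of $(e,x_1)$. Hence $f=0$ and $x_1$ is nilpotent. Thus $1+x_1+x_2$ is invertible if and only if $e'+x_2$ is invertible in $A_{e'}$. Now apply Proposition \ref{KS} and Lemma \ref{split}.
\end{proof}

\section{Supercharacters}

We begin with arbitrary $J$ and $G$.

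\begin{defn}
A \emph{system of polarizations} attaches to each $\mu\in\hA$ a subring $Q=Q(\mu)$ of $A$ and a nilpotent ideal $Z=Z(\mu)$ of $Q$, with $1+Z\subset G$, such that:

P1) $QJ\subset Z$ and $\mu(QJ)=\mu(QZ)=\mu(ZQ)=0$;

P2) $Q(\tau\mu)=aQa^{-1}$ and $Z(\tau\mu)=aZa^{-1}$ for $\tau=(a,b)\in\tG$;

P3) $Q(\nu)=Q$ and $Z(\nu)=Z$ for all $\nu\in\mu+Z^\perp$;

P4) all elements of $\mu+Q^\perp$ are equivalent to $\mu$.
\end{defn}

Condition P4) is the analog of the Pukanszky condition. By P3), the cosets $C(\mu)=\mu+Z(\mu)^\perp$ form a partition of $\hA$. By P1), $N\mu\subset C(\mu)$. Together with P2) this gives
\begin{equation}\label{coset}
C(\tau\mu)=aC(\mu)a^{-1},\qquad \tau=(a,b).
\end{equation}
Put $G_\mu=G\cap(1+Q)$. By P1), the map $1+z\mapsto\eps^{\mu(z)}$ is a $G_\mu$-invariant linear character of the normal subgroup $1+Z$. Let $\Irr_\mu$ be the set of irreducible characters of $G_\mu$ lying over it. Both $G_\mu$ and $\Irr_\mu$ depend only on $C(\mu)$. We write $\xi^a(g)=\xi(a^{-1}ga)$.

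\begin{prop}\label{principle}
For any system of polarizations the following holds.

1) The characters $\Ind(\xi,G_\mu,G)$, where $\mu\in\hA$ and $\xi\in\Irr_\mu$, are constant on superclasses and span the space of all such functions.

2) The characters induced from $\xi\in\Irr_\mu$ and $\eta\in\Irr_\nu$ are equal if $aC(\mu)a^{-1}=C(\nu)$ and $\xi^a=\eta$ for some $a\in G$. Otherwise they are disjoint.
\end{prop}

\begin{proof}
Let $V_\mu$ be the space of functions $f$ on $A$ that vanish outside $Q$ and satisfy $f(x+z)=f(x)\eps^{\mu(z)}$ for $x\in Q$, $z\in Z$. Equivalently, the Fourier coefficients of $f$ vanish outside $C(\mu)$ and are constant on the cosets of $Q^\perp$. For a function $f$ on $A$ put $f^\natural(x)=|\tG|^{-1}\sum_\tau f(\tau x)$.

\Item{1} For $g\in G_\mu$ and $z\in Z$ we have $g+z=g(1+g^{-1}z)$ and $\mu(g^{-1}z)=\mu(z)$. Hence $\Irr_\mu$ spans exactly the class functions $\xi$ on $G_\mu$ that satisfy $\xi(g+z)=\xi(g)\eps^{\mu(z)}$. For such $\xi$, let $f_\xi(x)=\xi(1+x)$ if $1+x\in G_\mu$, and $f_\xi(x)=0$ otherwise. Then $f_\xi\in V_\mu$.

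By P1), each $f\in V_\mu$ satisfies $f(xn)=f(x)$ for $n\in N$. So $f(axb^{-1})=f(axa^{-1})$ for $(a,b)\in\tG$, and $f^\natural$ is the average of $f$ under conjugation by $G$. Therefore
\begin{equation}\label{ind}
\Ind(\xi,G_\mu,G)(1+x)=[G:G_\mu]\,f_\xi^\natural(x).
\end{equation}
In particular, the induced character is constant on superclasses.

\Item{2} Let $F$ be a $\tG$-invariant function on $A$ that vanishes outside $G-1$. Its Fourier coefficients are constant on orbits. By P3) and P4), $F$ is a sum of functions $f\in V_\mu$, one for each coset $C(\mu)$. Multiply each $f$ by the characteristic function of $G-1$. This keeps it in $V_\mu$, since $G_\mu-1$ is a union of cosets of $Z$, and it does not change the sum. Now $F=F^\natural=\sum f^\natural$. Averaging $f$ under conjugation by $G_\mu$ does not change $f^\natural$ and turns $f$ into a combination of the $f_\xi$, $\xi\in\Irr_\mu$. This proves 1).

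\Item{3} By (\ref{ind}), the scalar product of the two induced characters is a positive multiple of $\sum_{a\in G}\langle f_{\xi^a},f_\eta\rangle$. If $aC(\mu)a^{-1}\neq C(\nu)$, the term is zero because the Fourier supports are disjoint. If the cosets coincide, $\xi^a$ and $\eta$ are irreducible characters of the same group $G_\nu$, and the term is zero unless $\xi^a=\eta$. In that last case the induced characters are equal.
\end{proof}

We now construct a first system of polarizations. For $\mu\in\hA$ put
$$\rx=\{x\in A:\ \mu(xJ)=0\},\qquad \lx=\{x\in A:\ \mu(Jx)=0\},$$
$$B_0=\rx\cap\lx,\qquad Z_0=\rx\cap J,\qquad Q_0=Z_0+B_0 .$$
Here $\rx$ is a right ideal and $\lx$ is a left ideal. They depend only on $\mu|_J$. By duality, $\rx^\perp=J\mu$ and $\lx^\perp=\mu J$.

\begin{theorem}\label{general}
The pairs $(Q_0,Z_0)$ form a system of polarizations. Consequently, for every finite ring $A$, nilpotent ideal $J$ and group $G$ with $1+J\subset G\subset A^\times$, the superclasses and the distinct characters $\Ind(\xi,G_\mu,G)$, $\xi\in\Irr_\mu$, define a supercharacter theory of $G$.
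\end{theorem}

\begin{proof}
The set $Z_0$ is an ideal of the ring $\rx$, so $Q_0$ is a subring of $\rx$. Condition P1) follows from $Q_0J\subset\rx J$, $Z_0Z_0\subset \rx J$ and $Z_0B_0\subset J\lx$.

Passing from $\mu$ to $\tau\mu$ replaces each of $\rx,\lx,B_0,Z_0,Q_0$ by its image under $x\mapsto axb^{-1}$. Since $Z_0N=Z_0$ and $Q_0N=Q_0$, we get P2).

We have $Z_0^\perp=J\mu+J^\perp$, and $N$ acts trivially on $J^\perp$. So each $\nu\in\mu+Z_0^\perp$ has the form
\begin{equation}\label{nu}
\nu=n(\mu+\sigma),\qquad n\in N,\quad \sigma\in J^\perp;\qquad\mbox{here }\nu=\mu+\sigma\mbox{ on }\rx .
\end{equation}
The elements $\mu$ and $\mu+\sigma$ have the same $\rx$ and $\lx$. Hence P2), applied to $\tau=(1,n)$, gives P3).

If $\nu\in\mu+Q_0^\perp$, then $\sigma\in B_0^\perp=J\mu+\mu J$, say $\sigma=j\mu+\mu i$ with $i,j\in J$. As $j\sigma=0$, we obtain $(1-j)(\mu+\sigma)=\mu(1+i)$. This proves P4).

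By Proposition \ref{principle}, the distinct induced characters form an orthogonal basis of the functions constant on superclasses. This gives S1) and S2).
\end{proof}

The semidirect products $L\ltimes(1+J)$ of \cite{P4} are covered by taking $A=\Fq L\oplus J$.

From now on we are in the full case. We shall shrink $Q_0$ and enlarge $Z_0$ until the quotient becomes semisimple. An \emph{inner ideal} is an additive subgroup $B\subset A$ with $BAB\subset B$. It is a subring, and $B_0$ is an example. Idempotents are ordered as usual: $u\le u_1$ if $uu_1=u_1u=u$.

\begin{lemma}\label{inner}
If $u$ is a maximal idempotent of an inner ideal $B$ (possibly $u=0$), then $B(1-u)B\subset J$.
\end{lemma}

\begin{proof}
Suppose that $z=x(1-u)y\notin J$ for some $x,y\in B$. Since $S$ is semisimple, $z\equiv zcz$ for some $c\in A$. The element $w=(1-u)ycx(1-u)$ lies in $B$, and $xw^ky=(zc)^kz\equiv z$ for all $k\ge1$. So $w$ is not nilpotent. Some power of $w$ is then a nonzero idempotent of $B$ orthogonal to $u$, which contradicts maximality.
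\end{proof}

Starting from $B_0$ and $Z_0$, define
$$
\begin{array}{lll}
M_k=\{m\in B_k:\ mB_k\subset J\},& B_{k+1}=\{x\in B_k:\ \mu(xAM_k)=0\}&\mbox{for even }k,\\[3pt]
M_k=\{m\in B_k:\ B_km\subset J\},& B_{k+1}=\{x\in B_k:\ \mu(M_kAx)=0\}&\mbox{for odd }k,
\end{array}
$$
and put $Z_{k+1}=Z_k+M_k$, $Q_k=Z_k+B_k$. The $B_k$ form a decreasing chain of inner ideals, and the $Z_k$ increase. Denote the eventual values of $B_k$, $Z_k$, $Q_k$ by $B$, $Z$, $Q$.

\begin{prop}\label{fine}
The pairs $(Q,Z)$ form a system of polarizations. If $u$ is a maximal idempotent of $B$, then $Q=A_u+Z$, and $x\mapsto uxu \bmod J$ is a ring homomorphism of $Q$ onto $S_u$ with kernel $Z$.
\end{prop}

\begin{proof}
\Item{1} We show by induction that $Q_k$ is a subring of $Q_0$, that $Z_k$ is a nilpotent ideal of $Q_k$, and that P1) and P4) hold for this pair. We treat even $k$. The odd case is its mirror image, because we use only the induction hypothesis and the inclusions $B_k\subset\rx\cap\lx$ and $B_k\cap J\subset Z_k$. Write $M=M_k$.

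We have $B_kAM\subset M$ and $MB_k\subset B_k\cap J\subset M\cap Z_k$. Hence $Z_{k+1}$ is an ideal of $Q_k$ with $Z_{k+1}^2\subset Z_k$. It is therefore nilpotent, and $Q_{k+1}$ is a subring of $Q_k$. Next,
\begin{equation}\label{MQ}
\mu(MQ_k)=0 .
\end{equation}
Indeed, $\mu(MZ_k)=0$ by induction. For $m\in M$ and $y\in B_k$, choose $c\in A$ with $m\equiv mcm$. Then
$$my=(m-mcm)y+mc\cdot my\in J\lx+\rx J,$$
so $\mu(my)=0$. We also claim that
\begin{equation}\label{Qk}
Q_{k+1}=\{x\in Q_k:\ \mu(xM)=0\}.
\end{equation}
The left side is contained in the right side by the induction hypothesis, (\ref{MQ}) and the definition of $B_{k+1}$. For the converse we may assume $x\in B_k$. Let $u$ be a maximal idempotent of $B_k$. Then $x(1-u)\in M$ by Lemma \ref{inner}, and $xu\in B_{k+1}$ because $uAM\subset M$. This proves (\ref{Qk}).

By (\ref{MQ}) and (\ref{Qk}), $\mu$ vanishes on $Z_{k+1}Q_{k+1}$ and on $Q_{k+1}Z_{k+1}$. The rest of P1) is inherited from $Q_0$.

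Let $\nu\in\mu+Q_{k+1}^\perp$. By (\ref{Qk}) and duality, there is $m\in M$ such that $\nu-\mu$ agrees with $m\mu$ on $Q_k$. Put $g=1+m$. As $M$ is a nilpotent subring, $g\in G$ and $g^{-1}\in1+M$. For $x\in Q_k$, formula (\ref{MQ}) gives
$$\nu(x)=\mu(xg)=\mu(g^{-1}xg).$$
Conjugation by $g$ preserves $Q_k$, so $g^{-1}\nu g\in\mu+Q_k^\perp$. Now P4) follows from the induction hypothesis.

\Item{2} Let $\tau=(a,b)$. Since $b^{-1}a\equiv1$, induction shows that passing from $\mu$ to $\tau\mu$ replaces $B_k$, $M_k$, $Z_k$ by their images under $x\mapsto axb^{-1}$. Together with $QJ\subset Z$, this gives P2).

Let $\nu\in\mu+Z^\perp$, and write $\nu$ as in (\ref{nu}). As $Z\subset\rx$, we have $\sigma(Z)=0$. By P2) it is enough to compare $\mu$ with $\mu+\sigma$. They have the same $B_0$ and $Z_0$. The passage from $B_k$ to $B_{k+1}$ uses only the values of $\mu$ on $M_k\subset Z$. So all the $B_k$ and $Z_k$ coincide, and P3) holds.

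\Item{3} The ideal $Z$ contains every $m\in B$ with $mB\subset J$ or $Bm\subset J$. For $x\in B$, Lemma \ref{inner} therefore shows that $x(1-u)$ and $(1-u)xu$ lie in $Z$. Hence $x-uxu\in Z$. Since $A_u\subset B$, we get $Q=A_u+Z$. The intersection $A_u\cap Z$ is a nilpotent ideal of $A_u$ and contains $J_u$, so it equals $J_u$. Thus $Q/Z\cong S_u$. As $uZu\subset A_u\cap Z$, this isomorphism is induced by $x\mapsto uxu$.
\end{proof}

Let $\mathfrak{A}$ be the set of triples $\alpha=(e,\omega^*,\theta)$, where $e\in\mathcal{E}$, $\omega^*$ is a regular $\tG_e$-orbit in $\hA_e$, and $\theta\in\Irr(S_{e'}^\times)$. Fix one element $\mu$ in each $\omega^*$, and take $G_\mu=G\cap(1+Q(\mu))$ from Proposition \ref{fine}. Let $\dot\theta$ be the function on $A_{e'}$ that equals $\theta(y\bmod J)$ at invertible $y$ and is zero elsewhere. Put
$$\xi_\alpha(g)=\dot\theta(e'ge')\,\eps^{\mu(g-1)}\quad (g\in G_\mu),\qquad \chi_\alpha=\Ind(\xi_\alpha,G_\mu,G).$$

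\begin{theorem}\label{main}
Let $A$ be any finite ring and $G=A^\times$. The functions $\chi_\alpha$, $\alpha\in\mathfrak{A}$, are pairwise disjoint characters. Together with the superclasses $K_\beta$, $\beta\in\mathfrak{B}$, they define a supercharacter theory of $G$. Their values are
\begin{equation}\label{value}
\chi_\alpha(g)=\frac{1}{|N|\,|G_\mu|}\sum_{\tau\in\tG}\dot\theta\big(e'R_\tau(g)e'\big)\,\eps^{\mu(R_\tau(g)-1)} .
\end{equation}
\end{theorem}

\begin{proof}
\Item{1} We show that $e'$ is a maximal idempotent of $B$. Since $\mu(e'A)=\mu(Ae')=0$, it lies in every $B_k$. Choose a maximal idempotent $u\geq e'$ of $B$. For $x\in Q$ we have $x-uxu\in Z$, so $ux(1-u)\in QZ$ and $(1-u)xu\in ZQ$. Hence $\mu$ agrees on $Q$ with $(1-u)\mu(1-u)+u\mu u$. By P4) these two elements are equivalent. The summand $(u,u\mu u)$ is split, because $u\in\rx$. On the other hand, $(1,\mu)$ is the direct sum of the regular object $(e,\mu)$ and $(e',0)$. By the Krull--Schmidt theorem, $uA$ is isomorphic to a summand of $e'A$. Therefore $u=e'$.

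It follows that $Q=A_{e'}+Z$, $\mu(Q^2)=0$ and $G_\mu/(1+Z)\cong S_{e'}^\times$. So $g\mapsto\eps^{\mu(g-1)}$ is a linear character of $G_\mu$, and $\Irr_\mu$ consists exactly of the $\xi_\alpha$ with $\theta\in\Irr(S_{e'}^\times)$. Moreover, there is a disjoint decomposition
\begin{equation}\label{Cmu}
C(\mu)=\bigcup_{\sigma\in\widehat S_{e'}}(\mu+\sigma+Q^\perp).
\end{equation}
By P3) and P4), all elements of $\mu+\sigma+Q^\perp$ are equivalent to $\mu+\sigma$.

\Item{2} By Proposition \ref{KS}, (\ref{coset}) and (\ref{Cmu}), each coset $C(\nu)$ is conjugate to $C(\mu)$ for exactly one pair $(e,\omega^*)$. By Proposition \ref{principle}, the $\chi_\alpha$ span the functions constant on superclasses, and those with different pairs $(e,\omega^*)$ are disjoint.

\Item{3} Consider the function $F(x)=\dot\theta(e'+e'xe')\eps^{\mu(x)}$ on $A$. Fourier expansion on $S_{e'}$ gives
$$F=\sum_{\sigma\in\widehat S_{e'}}c(\sigma)\eps^{\mu+\sigma},$$
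where $c$ is constant on $S_{e'}^\times$-orbits. The function $f_{\xi_\alpha}$ is the product of $F$ and the characteristic function of $Q$. Hence
\begin{equation}\label{fourier}
f_{\xi_\alpha}=\frac1{|Q^\perp|}\sum_{\sigma\in\widehat S_{e'}}c(\sigma)\sum_{\nu\in\mu+\sigma+Q^\perp}\eps^{\nu}.
\end{equation}
Suppose that $aC(\mu)a^{-1}=C(\mu)$. Then conjugation by $a$ permutes the cosets in (\ref{Cmu}). By Proposition \ref{KS} and Lemma \ref{split}, it moves each $\sigma$ within its $S_{e'}^\times$-orbit. So it fixes (\ref{fourier}), that is, $\xi_\alpha^a=\xi_\alpha$. By Proposition \ref{principle}, different $\theta$ give disjoint characters. Thus the $\chi_\alpha$ form an orthogonal basis of the functions constant on superclasses, which proves S1) and S2).

\Item{4} The average $(\eps^\nu)^\natural$ depends only on the orbit of $\nu$. So (\ref{fourier}) gives $f_{\xi_\alpha}^\natural=F^\natural$. Substituting this in (\ref{ind}) and using $|\tG|=|G|\,|N|$, we obtain (\ref{value}).
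\end{proof}

By (\ref{value}) and P2), the character $\chi_\alpha$ does not depend on the choice of $\mu\in\omega^*$. For a reduced algebra the superclasses, and hence the theory, are those of \cite{P1}.

\section{Supercharacter theory for the parabolic subgroups}

Divide $[1,n]$ into consecutive segments $I_1,\ldots,I_s$ of sizes $n_1,\ldots,n_s$. Let $A$ be the algebra of block upper triangular matrices of this type over $\Fq$. Then $G=A^\times$ is a parabolic subgroup of $\GL(n,\Fq)$. We identify $S$ with the block diagonal subalgebra. Put $R=S^\times$, and let $W_R$ be its group of permutation matrices. A fixed nonzero homomorphism $\Fq\to\mathbb{R}/\mathbb{Z}$ identifies $\hA$ with the space of linear forms on $A$. We write $E_{ij}$ for the matrix units and $E^*_{ij}$ for the dual basis.

A \emph{word} is a sequence $w=(w_1\le\ldots\le w_r)$ of letters from $[1,s]$, $r\ge1$. It is \emph{mixed} if $w_1<w_r$. A \emph{chain} of type $w$ is a sequence of indices $i_1<\ldots<i_r$ with $i_k\in I_{w_k}$. It gives the elements
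$$e_w=\sum_{k=1}^rE_{i_ki_k},\qquad x_w=\sum_{k=1}^{r-1}E_{i_ki_{k+1}},\qquad \mu_w=\sum_{k=1}^{r-1}E^*_{i_ki_{k+1}} .$$
Let $\mathcal{L}$ be the set of multisets $\La$ of mixed words in which each letter $k$ occurs $m_k\le n_k$ times in total. For $\La\in\mathcal{L}$, choose pairwise disjoint chains of the given types, and let $e_\La$, $x_\La$, $\mu_\La$ be the sums of the corresponding elements. Different choices are conjugate under $W_R$. Put
$$R_\La=S_{1-e_\La}^\times\cong\prod_{k=1}^s\GL(n_k-m_k,\Fq).$$

\begin{lemma}\label{indec}
For a mixed word $w$, the objects $(e_w,x_w)$ and $(e_w,\mu_w)$ are indecomposable and not split. Different mixed words give non-isomorphic objects.
\end{lemma}

\begin{proof}
Work in $A_{e_w}$, with indices renumbered $1,\ldots,r$. Let $(a,b)$ be an endomorphism. Then $a_{ij}=b_{ij}$ for $i\ge j$. Let $j\le i<r$. The equation $ax_w=x_wb$ gives $a_{ij}=b_{i+1,j+1}$. The equation $a\mu_w=\mu_wb$, evaluated at $E_{j,i+1}$, gives $a_{i+1,j+1}=b_{ij}$. In both cases the entries of $a$ and $b$ are constant along the main diagonal and along each diagonal below it. As $w$ is mixed, each lower diagonal contains a position below the diagonal blocks, so it is zero. Thus $a$ and $b$ are upper triangular with the same constant diagonal. The only idempotent endomorphisms are therefore $0$ and $1$.

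Clearly $\mu_w(J)\ne0$. If $x_w=x_wyx_w$, then the idempotent $x_wy$ has rank $r-1$, and so does its block diagonal part. This is impossible, since the block diagonal part of $x_w$ has smaller rank. Finally, $w$ is determined by the ranks of the diagonal blocks of $e_w$.
\end{proof}

\begin{prop}\label{normal}
Each $x\in A$ is equivalent to a sum of matrices $x_w$ on pairwise disjoint chains and a block diagonal matrix that is supported and invertible on the remaining indices.
\end{prop}

\begin{proof}
For $s=1$ this is the Fitting decomposition together with the Jordan form of a nilpotent matrix. For $s>1$ write
$$x=\begin{pmatrix}x_1&y\\0&x_2\end{pmatrix},$$
where $x_1$ is the first diagonal block. By induction we may assume that $x_1$ and $x_2$ have the required form.

\Item{1} Multiplying by elements of $N$ on the two sides, we can add to $y$ any matrix $cx_2+x_1d$. So only the induced map $\bar y:\mathrm{Ker}\,x_2\to\mathrm{Coker}\,x_1$ matters. The first vectors of the chains of $x_2$ form a basis of the kernel. The last vectors of the chains of $x_1$ form a basis of the cokernel. We may also replace $y$ by $a_1yb_2^{-1}$, where $a_1$ is an invertible matrix commuting with $x_1$ and $(a_2,b_2)$ stabilizes $x_2$.

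\Item{2} We show that, for a suitable order of the basis, these $b_2$ induce all invertible triangular matrices on $\mathrm{Ker}\,x_2$. Rescaling the chains gives the diagonal matrices. Pad each word on the right with the symbol $\infty$, and order the words lexicographically. Take two different chains with basis vectors $v_1,\ldots,v_r$ and $v'_1,\ldots,v'_t$, of types $w\geq w'$. Let $m$ be the length of the longest common beginning of the unpadded words. If $m<r$, then $m<t$ and $w'_{m+1}<w_{m+1}$. Put
$$av_k=v'_k\quad(k\le m),\qquad bv_k=v'_k\quad(k\le\min(m+1,r)),$$
and let $a$ and $b$ vanish on all other basis vectors. Then $a,b$ are block upper triangular, $a\equiv b$, $ax_2=x_2b$ and $a^2=b^2=0$. For $c\in\Fq$, the pair $(1+ca,1+cb)$ stabilizes $x_2$ and induces the elementary transformation $v_1\mapsto v_1+cv'_1$ of the kernel. This proves the claim. Applied to the transpose of $x_1$, it gives the same statement for the action of the $a_1$ on $\mathrm{Coker}\,x_1$.

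\Item{3} By Gaussian elimination, triangular transformations on the two sides bring $\bar y$ to a matrix of zeros and ones with at most one nonzero entry in each row and column. Take $y$ to be the corresponding sum of matrix units. Each of them joins the end of a chain of $x_1$ to the beginning of a chain of $x_2$. So $x$ has the required form.
\end{proof}

\begin{theorem}\label{parabolic}
1) The superclasses of $G$ correspond bijectively to the pairs $(\La,c)$, where $\La\in\mathcal{L}$ and $c$ is a conjugacy class of $R_\La$. A representative is $e_\La+x_\La+h$ with $h\in c$.

2) The supercharacters correspond bijectively to the pairs $(\La,\theta)$, where $\La\in\mathcal{L}$ and $\theta\in\Irr(R_\La)$. They are given by (\ref{value}) with $e=e_\La$ and $\mu=\mu_\La$.
\end{theorem}

\begin{proof}
Block diagonal matrices are split. By Proposition \ref{normal} and Lemma \ref{indec}, the regular objects for $X=A$ are, up to isomorphism, the $(e_\La,x_\La)$, and these are pairwise non-isomorphic. So 1) follows from Theorem \ref{classes}. Also, the $\tG$-orbits on $A$ correspond to the pairs formed by $\La$ and an $R_\La$-orbit on $S_{1-e_\La}$.

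By Lemma \ref{indec} and Proposition \ref{KS}, the pairs formed by $\La$ and the $R_\La$-orbit of an element $\sigma\in\widehat S_{1-e_\La}$ give pairwise inequivalent elements $\mu_\La+\sigma$ of $\hA$. A finite group acting by automorphisms on a finite abelian group has equally many orbits on it and on its dual (Brauer's permutation lemma). Applying this to $A$ and to each $S_{1-e_\La}$, we see that the $\mu_\La+\sigma$ represent all orbits on $\hA$. Hence the regular objects for $X=\hA$ are the $(e_\La,\mu_\La)$, and 2) follows from Theorem \ref{main}.
\end{proof}

A word is determined by the multiplicities of its letters. The class numbers of the groups $\GL(m,\Fq)$ have the generating function $\prod_{j\ge1}(1-t^j)/(1-qt^j)$, see \cite{Mac}. This gives the following count.

\begin{cor}
The number of supercharacters is the coefficient of $t_1^{n_1}\cdots t_s^{n_s}$ in
$$\prod_{d}\frac{1}{1-t_1^{d_1}\cdots t_s^{d_s}}\ \cdot\ \prod_{k=1}^s\prod_{j\ge1}\frac{1-t_k^j}{1-qt_k^j},$$
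where $d$ runs over the vectors in $\mathbb{Z}_{\ge0}^s$ with at least two nonzero coordinates.
\end{cor}

We turn to the conjectures of \cite{P3}. A \emph{rook placement} is a set $D$ of positions $(i,j)$ with $E_{ij}\in J$, no two in one row or one column. Put $x_D=\sum_DE_{ij}\in J$ and $\la_D=\sum_DE^*_{ij}\in\widehat J$. The next theorem is \cite[Conjectures 3.3 and 3.5]{P3}.

\begin{theorem}\label{rooks}
The maps $D\mapsto x_D$ and $D\mapsto\la_D$ induce bijections from the set of $W_R$-orbits of rook placements onto the sets of $\tG$-orbits in $J$ and in $\widehat J$.
\end{theorem}

\begin{proof}
A rook placement is a union of disjoint chains whose types are strictly increasing mixed words. Its $W_R$-orbit is determined by the multiset of these words. If $x\in J$, the normal form of Proposition \ref{normal} lies in $J$, so it is some $x_D$. The multiset is unique by Lemma \ref{indec} and the Krull--Schmidt theorem.

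Extend $\la\in\widehat J$ to $A$. The extension is equivalent to some $\mu_\La+\sigma$, whose restriction to $J$ is some $\la_D$. So the second map is onto. It is bijective because $\tG$ has equally many orbits on $J$ and on $\widehat J$.
\end{proof}

For $\la=\la_D$ put
$$R_D^\circ=\{r\in R:\ r\la=\la r=\la\},\qquad R_D=\{r\in R:\ r\la r^{-1}=\la\},$$
$$\widetilde R_D=\{r\in R:\ r\la r^{-1}\in N\la N\}.$$
Let $Z_0=\{x\in J:\ \la(xJ)=0\}$ and $G_D=R_D^\circ+Z_0$. For a character $\psi$ of $R_D^\circ$ define
$$\xi_{D,\psi}(r+z)=\psi(r)\eps^{\la(z)},\qquad \chi_{D,\psi}=\Ind(\xi_{D,\psi},G_D,G).$$
Conjecture 3.7 of \cite{P3} says that the superclasses and the characters $\chi_{D,\theta}$ define a supercharacter theory. There $D$ runs over representatives of the $W_R$-orbits, and $\theta$ runs over the sums $\sum_{r\in R_D/R_D^\circ}\psi^r$ with $\psi$ irreducible.

\begin{theorem}\label{third}
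Let $D$ run over representatives of the $W_R$-orbits of rook placements, and $\psi$ over $\Irr(R_D^\circ)$. The characters $\chi_{D,\psi}$ are the supercharacters of $G$. Two of them are equal if they have the same $D$ and the characters $\psi$ are conjugate under $\widetilde R_D$; otherwise they are disjoint. In particular, the set of characters in \cite[Conjecture 3.7]{P3} defines a supercharacter theory.
\end{theorem}

\begin{proof}
We use the system $(Q_0,Z_0)$ of Theorem \ref{general}. Let $\mu$ be the extension of $\la$ by zero on $S$.

\Item{1} The right ideal $\rx$ is given by the equations $x_{ik}=0$, where $(i,j)\in D$ and $k$ lies in an earlier segment than $j$. The left ideal $\lx$ is similar. Both are spanned by matrix units, so $Q_0=(B_0\cap S)\oplus Z_0$. Since $R_D^\circ=R\cap(1+B_0)$, we get $G_\mu=G_D$. By P1) and $\mu(S)=0$ we have $\mu(Q_0^2)=0$. Hence $\Irr_\mu=\{\xi_{D,\psi}:\psi\in\Irr(R_D^\circ)\}$.

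By (\ref{nu}), $C(\mu)=N\mu+J^\perp$. By (\ref{coset}) and Theorem \ref{rooks}, each coset $C(\nu)$ is conjugate to $C(\mu)$ for exactly one of the chosen $D$. In view of Proposition \ref{principle}, it remains to see how the stabilizer of $C(\mu)$ acts on $\Irr_\mu$.

\Item{2} An element $a\in G$ stabilizes $C(\mu)$ if and only if some pair $(a,b)\in\tG$ fixes $\la$. The images in $R$ of such elements form the group $\widetilde R_D$. We claim that conjugation by $a$ preserves $\mu|_{Q_0}$. On $Z_0$ this is clear.

Let $x\in B_0\cap S$. The element $y=axb^{-1}$ lies in $B_0$ and is split, say $y=ycy$. As $y\in\rx$, we have $\mu(axa^{-1})=\mu(y)$. Let $p$ be the sum of the $E_{ii}$ over the rows $i$ not occupied by $D$. Then $\mu(pA)=0$ and $y-py\in J$. Therefore
$$y=py+(y-py)cy\in pA+J\lx,$$
and $\mu(y)=0=\mu(x)$. This proves the claim. It follows that $\xi_{D,\psi}^a=\xi_{D,\psi^r}$, where $r$ is the image of $a$ in $R$. This gives the criterion for equality.

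Finally, $R_D\subset\widetilde R_D$. So for $\theta=\sum_{r\in R_D/R_D^\circ}\psi^r$ we have $\chi_{D,\theta}=[R_D:R_D^\circ]\,\chi_{D,\psi}$.
\end{proof}

The group $\widetilde R_D$ cannot be replaced by $R_D$ in the criterion.

\begin{example}\label{repeat}
Take the type $(3,1,1)$ and $D=\{(2,4),(3,5)\}$. Then
$$R_D^\circ=\{1+(t-1)E_{11}+y_2E_{12}+y_3E_{13}:\ t\ne0\}\cong\Fq^\times\ltimes\Fq^2 .$$
Let $\psi$ and $\psi'$ be the irreducible characters induced from the characters $\eps^{y_3}$ and $\eps^{y_2+y_3}$ of $\Fq^2$. The group $R_D$ acts on $\Fq^2$ only by rescaling the two coordinates, so $\psi$ and $\psi'$ are not conjugate under $R_D$. For $r=1+E_{23}$ we have $r\la_Dr^{-1}=(1-E_{45})\la_D$, so $r\in\widetilde R_D$. Moreover $\psi^r=\psi'$. Thus two different parameters $\theta$ in \cite[Conjecture 3.7]{P3} give the same supercharacter.
\end{example}

\begin{thebibliography}{99}

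\bibitem{An} Andr\'e C.A.M., \emph{Basic characters of the unitriangular group}, J. Algebra \textbf{175} (1995), 287--319.

\bibitem{AN} Andr\'e C.A.M., Nicol\'as A.P., \emph{Supercharacters of the adjoint group of a finite radical ring}, J. Group Theory \textbf{11} (2008), 709--746.

\bibitem{BR} Butler M.C.R., Ringel C.M., \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{DI} Diaconis P., Isaacs I.M., \emph{Supercharacters and superclasses for algebra groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2359--2392.

\bibitem{Gr} Green J.A., \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem{Kr} Krause H., \emph{Krull--Schmidt categories and projective covers}, Expo. Math. \textbf{33} (2015), 535--549.

\bibitem{Lam} Lam T.Y., \emph{A first course in noncommutative rings}, 2nd ed., Springer, New York, 2001.

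\bibitem{Mac} Macdonald I.G., \emph{Numbers of conjugacy classes in some finite classical groups}, Bull. Austral. Math. Soc. \textbf{23} (1981), 23--48.

\bibitem{Ma} Marberg E., \emph{Iterative character constructions for algebra groups}, arXiv:1012.2191.

\bibitem{P1} Panov A.N., \emph{Supercharacter theory for groups of invertible elements of reduced algebras}, arXiv:1409.5565.

\bibitem{P2} Panov A.N., \emph{Supercharacters for finite groups of triangular type}, Comm. Algebra \textbf{46} (2018), 1032--1046.

\bibitem{P3} Panov A.N., \emph{Towards a supercharacter theory of the parabolic subgroups}, Algebr. Represent. Theory \textbf{21} (2018), 1133--1149; arXiv:1709.05535.

\bibitem{P4} Panov A.N., \emph{Supercharacter theories for algebra group extensions}, arXiv:1808.09366.

\bibitem{Ze} Zelevinsky A.V., \emph{Representations of finite classical groups}, Lecture Notes in Math. 869, Springer, Berlin, 1981.

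\end{thebibliography}
\end{document}
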